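# Dynamic Time Warping under Translation in Near-Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic $(1+\varepsilon)$-approximation for dynamic time warping (DTW) under translation. For curves with $n$ and $m$ vertices in any fixed dimension, it runs in time $\tilde O(nm)\cdot\mathrm{poly}(1/\varepsilon)$. The best previous bound was $\tilde O(n^{2.5}/\varepsilon^2)$, in the plane. We adapt the approximate matching diagrams of Agarwal et al. to DTW and evaluate all cells of the diagram together. For this we prove that offline dynamic approximate shortest paths in layered plane digraphs take polylogarithmic amortized time. The same tool computes the exact discrete Fréchet distance under translation in the plane in time $\tilde O(n^4)$, improving on $\tilde O(n^{14/3})$.

## 1. Introduction

Let $\pi=(\pi_1,\dots,\pi_n)$ and $\sigma=(\sigma_1,\dots,\sigma_m)$ be sequences in $\mathbb R^d$, with $m\le n$ and $n\ge2$. A *traversal* $\gamma$ is a sequence of index pairs from $(1,1)$ to $(n,m)$ with steps $(1,0)$, $(0,1)$ or $(1,1)$. Fix $d$, a norm, and an exponent $1\le p<\infty$. Define

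$$\mathrm{cost}(\gamma,t)=\Big(\frac1n\sum_{(i,j)\in\gamma}\|\pi_i-\sigma_j-t\|^p\Big)^{1/p},\qquad f(t)=\min_\gamma \mathrm{cost}(\gamma,t),\qquad f^*=\min_t f(t).$$

For $p=1$, the value $nf^*$ is the *DTW distance under translation*. The case $p=2$ gives the common sum-of-squares variant. Replacing the cost by the largest distance on $\gamma$ gives the *discrete Fréchet distance under translation*. For a single translation, dynamic programming evaluates each measure in $O(nm)$ time.

### Previous results

**DTW.** Bringmann, Kisfaludi-Bak, Künnemann, Marx and Nusser [3] gave a $(1+\varepsilon)$-approximation for $p=1$ in the plane in time $\tilde O(n^{2.5}/\varepsilon^2)$. They asked whether the quadratic baseline can be reached, or whether optimizing over translations makes the problem harder.

**Fréchet distance.** In the Euclidean plane, the exact bound went from $\tilde O(n^6)$ [12] to $\tilde O(n^5)$ [2], and then to $\tilde O(n^{14/3})$ by Bringmann, Künnemann and Nusser [4]. They also proved a conditional lower bound of $n^{4-o(1)}$, by reduction from 4-Orthogonal Vectors, and left the gap open.

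**Dynamic graphs.** Both algorithms are limited by an offline problem on a directed grid with $N=\Theta(n^2)$ vertices. The best known amortized bounds are:

- $\tilde O(N^{1/3})$ for corner-to-corner grid reachability [4];
- $\tilde O(N^{1/2})$ for distances in planar digraphs [9];
- $O(N^{0.49})$ for reachability in planar digraphs, due to Karczmarz and Włodarczyk [13].

Polylogarithmic time was known for approximate distances in *undirected* planar graphs [6]. That method repeatedly compresses the graph to a small planar graph. For digraphs, a planar compression can need size quadratic in the number of terminals [13].

### New results

Throughout, $0<\varepsilon\le1$, and $\tilde O$ hides factors polylogarithmic in the input size and $1/\varepsilon$. All algorithms are deterministic.

**Theorem 1.** In time $\tilde O(nm/\varepsilon^{d+3})$ one can find $t$ and $\gamma$ with $\mathrm{cost}(\gamma,t)\le(1+\varepsilon)f^*$.

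In the same time one can compute $O(m\varepsilon^{-d}\log n)$ cubes, each labelled with a traversal, with the following property. Every $t$ with $f(t)\le nf^*$ lies in one of the cubes, and the label of the smallest such cube has cost at most $(1+\varepsilon)f(t)$ at $t$.

**Theorem 2.** The discrete Fréchet distance under translation in the Euclidean plane can be computed exactly in time $\tilde O(n^2m^2)$.

Both theorems rest on a result about graphs. In a *layered plane graph*, the vertices are partitioned into consecutive nonempty *columns*, each linearly ordered from bottom to top. Every edge goes from one column to the next. No two edges $uv,u'v'$ between the same columns have $u<u'$ and $v>v'$.

**Theorem 3.** Let $G$ be a layered plane graph with $N$ vertices and edges, and weights in $\{0,1,\dots,W,\infty\}$. Suppose $U$ operations are given in advance, each a weight change or a query $(a,b)$. All queries can be answered with $(1+\varepsilon)$-approximate distances in total time
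$$O(N\lambda^8/\varepsilon^2+U\lambda^{14}/\varepsilon^3),\qquad \lambda=\log(NWU+2).$$
Each finite answer comes with a balanced tree that stores a path of that length.

Up to logarithmic factors, Theorem 1 answers the question of [3], and Theorem 2 closes the gap of [4].

The results have three limitations.

- Our dependence on $\varepsilon$ is worse than in [3]. In the plane we improve on it when $\varepsilon\ge n^{-1/6+\Omega(1)}$.
- Theorem 3 does not cover arbitrary planar digraphs.
- We do not claim optimality. The lower bound in [4] was stated under SETH, whose refutation has recently been announced (see the account in [17]). Our upper bounds use no hypothesis.

### Approach and credit

The geometric plan comes from Agarwal, Kaplan, Kipper, Mulzer, Rote, Sharir and Xiao [1], who studied partial matching under translation, building on [5]. The cost is Lipschitz in $t$, and many *point-to-point translations* $\pi_i-\sigma_j$ lie within distance $O(f(t))$ of $t$. So a few cluster representatives, surrounded by nested grids, give an approximate diagram. A related density argument, and the idea of visiting candidates in Z-order, appear in [3].

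The main new ingredient is a graph compression that can be iterated even though its output is not planar. Each compressed arc remembers its path in $G$. We never compute all crossings between these paths. We find only those forced by a change of vertical order, and we show that they suffice to separate the graph. We combine this with Thorup's portals [15] and the standard offline recursion over time [6, 7].

We work on the real RAM. Section 2 also assumes constant-time norms, $p$-th powers and roots, and the usual quadtree primitives: floor, logarithm, powers of two and Z-order comparison [11].

## 2. Proof of Theorem 1 from Theorem 3

We may assume that $\varepsilon$ is below a suitable constant. It suffices to obtain factors $1+O(\varepsilon)$ and then rescale $\varepsilon$.

**The grid.** Place $(i,j)$ in column $i+j$ at height $i-j$. Add an edge for each allowed step, and subdivide the diagonal steps at their midpoints. Add a source with an edge to $(1,1)$. The result is a layered plane graph of size $O(nm)$.

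To give $(i,j)$ a weight, put that weight on the at most three edges entering it. All other edges have weight zero. Traversals then correspond to paths from the source to $(n,m)$.

Let $T$ be the multiset of the points $x_{ij}=\pi_i-\sigma_j$. Translate $\sigma$ so that $x_{11}=0$. Compute $f(0)$ by dynamic programming, and put $s(t)=\max\{\|t\|,f(0)\}$.

**Lemma 4.**

- (a) The functions $\mathrm{cost}(\gamma,\cdot)$ and $f$ are 2-Lipschitz.
- (b) At least $n/2$ points of $T$ lie within distance $2f(t)$ of $t$.
- (c) $s(t)/(3n)\le f(t)\le3s(t)$.

*Proof.* A traversal has between $n$ and $2n-1$ pairs, so (a) follows from Minkowski's inequality. At most $n/2^p$ pairs of an optimal traversal have distance greater than $2f(t)$, which gives (b).

The pair $(1,1)$ shows that $\|t\|\le nf(t)$. Hence $f(0)\le f(t)+2\|t\|\le3nf(t)$. Finally, $f(t)\le f(0)+2\|t\|\le 3s(t)$. ∎

We use one property of the Z-order on $\mathbb R^d$: every half-open dyadic cube is an interval of this order. The next lemma is the clustering step of [1]. We implement it by sampling along the Z-order, as in [16].

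**Lemma 5.** In $\tilde O(nm)$ time one can find a set $\Xi$ of $O(m)$ points such that $\mathrm{dist}(t,\Xi)\le\kappa f(t)$ for all $t$, where $\kappa$ is a constant.

*Proof.* Sort $T$ in Z-order and keep every $k$-th point, where $k=\lceil n/2^{d+1}\rceil$. If $f(t)>0$, the ball of radius $2f(t)$ around $t$ is covered by $2^d$ dyadic cubes of diameter $O(f(t))$. By Lemma 4(b), one of these cubes contains at least $k$ points of $T$ that lie in the ball. The points of $T$ in that cube are consecutive, so one of them was kept. If $f(t)=0$, at least $k$ consecutive points equal $t$. ∎

Next we show that each pair changes its weight only rarely along the Z-order. For $x\in T$ and $s(t)>0$, define
$$\omega_x(t)=\min\Big\{4n,\ \frac{\|x-t\|+\varepsilon s(t)/n}{s(t)}\Big\}.$$

**Lemma 6.** Let $S$ be a Z-sorted list of translations with $s(t)>0$, and let $x\in T$. In $\tilde O(\varepsilon^{-d})$ time one can split $S$ into $O(\varepsilon^{-d}\log(n/\varepsilon))$ runs, on each of which $\omega_x$ varies by a factor $1+O(\varepsilon)$.

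*Proof.* Let $\rho=\max\{\|x\|,f(0)\}$. If $\rho=0$, then $\omega_x$ is constant. Otherwise, cover the ball of radius $\rho/\varepsilon$ around $0$ by $2^d$ dyadic cubes of side $\Theta(\rho/\varepsilon)$. The points of $S$ outside these cubes form at most $2^d+1$ runs. For these points $s(t)=\|t\|$ and $|\omega_x(t)-1|\le2\varepsilon$.

Subdivide the cubes recursively until each cube $C$ satisfies
$$\operatorname{diam}C\le\varepsilon\cdot\mathrm{dist}(C,\{0,x\})\qquad\text{or}\qquad \operatorname{diam}C\le\varepsilon^2\rho/(8n^2).$$
There are $O(\log(n/\varepsilon))$ levels, and $O(\varepsilon^{-d})$ cubes are subdivided on each level. Each final cube gives at most one run, which we find by binary search.

Suppose that the second condition holds and that $s(t)<\rho/(8n)$ for some $t\in C$. Then $f(0)<\rho$, so $\rho=\|x\|$. Also $s\le\rho/(5n)$ throughout $C$. Thus $\|x-t\|/s(t)\ge5n-1$ on $C$, and $\omega_x$ equals $4n$ there.

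In every other case, the numerator and the denominator in the definition of $\omega_x$ are both at least $(\operatorname{diam}C)/\varepsilon$ on $C$. Both are 2-Lipschitz, so each varies by a factor of at most $1+2\varepsilon$. ∎

**Proposition 7.** Let $S$ be any finite set of translations. In time $\tilde O(nm/\varepsilon^{d+3}+|S|/\varepsilon^3)$ one can find, for every $t\in S$, an implicitly stored traversal $\gamma_t$ with $\mathrm{cost}(\gamma_t,t)\le(1+O(\varepsilon))f(t)$.

*Proof.* Handle $t=0$ by dynamic programming, and visit the other translations in Z-order. On each run that Lemma 6 gives for $x_{ij}$, pick a point $t'$ and give $(i,j)$ the weight $\lceil\varepsilon^{-1}(n\,\omega_{x_{ij}}(t')/\varepsilon)^p\rceil$. Since $\varepsilon/n\le\omega_x\le4n$, these integers are polynomial in $n/\varepsilon$, and the rounding costs a factor of at most $1+\varepsilon$.

This gives $\tilde O(nm/\varepsilon^d)$ updates and at most $|S|$ queries. For each $t$, Theorem 3 returns a traversal $\gamma_t$ that minimizes
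$$\Phi(\gamma,t)=\Big(\frac1n\sum_{(i,j)\in\gamma}\omega_{x_{ij}}(t)^p\Big)^{1/p}$$
up to a factor $1+O(\varepsilon)$. By Minkowski's inequality and Lemma 4(c),
$$\min_\gamma\Phi(\gamma,t)\le \frac{f(t)}{s(t)}+\frac{2\varepsilon}n\le(1+6\varepsilon)\frac{f(t)}{s(t)}.$$
Hence $\Phi(\gamma_t,t)\le(1+O(\varepsilon))f(t)/s(t)<4$. A pair with $\omega_{x_{ij}}(t)=4n$ would force $\Phi\ge4$, so $\gamma_t$ contains no such pair. Therefore $\mathrm{cost}(\gamma_t,t)\le s(t)\Phi(\gamma_t,t)\le(1+O(\varepsilon))f(t)$. ∎

**Proof of Theorem 1.** If $f(0)=0$, then $0$ is the only zero of $f$, and one cube suffices. Otherwise $f(0)/(3n)\le f^*\le f(0)$ by Lemma 4(c).

Consider the scales $a=2^if(0)/(3n)$ with $i\ge0$ and $a\le nf(0)$. For each scale, use the largest dyadic cubes of diameter at most $\varepsilon a$. Keep those that meet a ball of radius $2\kappa a$ around a point of $\Xi$. This gives $O(m\varepsilon^{-d}\log n)$ cubes.

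Apply Proposition 7 to the centres, and label each cube with the traversal found at its centre. Writing out and evaluating all labels takes $\tilde O(nm/\varepsilon^d)$ time.

Let $f(t)\le nf^*$, and choose the scale with $a\le f(t)<2a$. By Lemma 5, $t$ lies in a cube kept at this scale. So the centre $t'$ of the smallest cube containing $t$ has $\|t-t'\|\le\varepsilon f(t)$. By Lemma 4(a), both $\mathrm{cost}(\gamma_{t'},t')$ and $\mathrm{cost}(\gamma_{t'},t)$ are at most $(1+O(\varepsilon))f(t)$. Applying this to an optimal $t$ shows that the best centre has cost at most $(1+O(\varepsilon))f^*$. ∎

## 3. Proof of Theorem 3

Let $\Lambda=\log(NW+2)$ and $0<\eta\le1/8$. Write $\mathrm{col}(v)$ for the column of a vertex $v$.

### 3.1 Routes

A *route* $P$ is a directed path of $G$ with finite weights, possibly a single vertex. We write $|P|$ for its length, $P(c)$ for its vertex in column $c$, and $P[y,z]$ for a subroute.

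We store each route in a persistent balanced tree with subtree weight sums, using path copying [10]. A route has at most $N$ edges. So we can evaluate $|P|$ or $P(c)$, extract a subroute, or concatenate two routes in $O(\Lambda)$ time, leaving the arguments intact.

A *routed graph* $H$ is a digraph on a subset of $V(G)$ in which each arc $uv$, with $u\ne v$, carries a route from $u$ to $v$. The length of an arc is that of its route. Routes may overlap and cross arbitrarily. We write $|H|$ for the number of vertices and arcs, and we identify a path in $H$ with its concatenated route. One-vertex routes are never inserted as arcs.

In Sections 3.1–3.4, **every new route is made by cutting and concatenating given routes**. It is therefore a real path of $G$ with its true length, and it uses only edges of the given routes. For this reason we only need to prove upper bounds on distances.

Suppose routes $P$ and $Q$ have a common column, and let $c_1\le c_2$ be the first and last such columns. We say that $P$ *switches* $Q$ unless $P$ is strictly below $Q$ in both $c_1$ and $c_2$, or strictly above $Q$ in both. Routes with no common column do not switch.

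**Lemma 8.**

- (a) In $O(\Lambda^2)$ time one can test whether $P$ switches $Q$ and, if so, find a common vertex.
- (b) If a path in a routed graph has at least one arc, and none of its arcs switches $Q$, then the path does not switch $Q$.

*Proof.* (a) If the routes switch and do not meet in $c_1$ or $c_2$, their orders in these two columns are opposite. Bisect the range of columns, keeping opposite orders at its ends. Opposite strict orders cannot occur in adjacent columns, so the search finds a common vertex.

(b) The ranges of columns that the arcs share with $Q$ cover $[c_1,c_2]$, and consecutive ranges share an end. The strict order is the same at both ends of each range. Hence it is the same at $c_1$ and $c_2$. ∎

### 3.2 Portals

The following lemma is a version of Thorup's construction [15].

**Lemma 9.** Let $\tau>0$, and let $Q$ be a path of length at most $\tau$ in a routed graph $F$. In time $O(|F|\Lambda^2/\eta)$ one can compute, for each vertex $v$ of $F$, a set of $O(1/\eta)$ *portal routes* from $v$ to $Q$ with the following property.

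If $z\in V(F)$ is a vertex of the path $Q$ and $\mathrm{dist}_F(v,z)\le\tau$, then some portal route $R$ of $v$ ends at a vertex $y$ at or before $z$ on $Q$, and
$$|R|+|Q[y,z]|\le\mathrm{dist}_F(v,z)+\eta\tau.$$
The symmetric statement holds for routes from $Q$ to $v$.

*Proof.* Let $z_1,\dots,z_q$ be the vertices of $Q$ as a path in $F$, and let $\theta=\eta\tau/2$. A path $P$ ending at $z_j$ has *index* $j$ and *value* $\mathrm{val}(P)=|P|+|Q[z_j,z_q]|$.

We use a recursive procedure that records paths. A call $(J,Y,g,h)$ consists of an index interval $J$, a vertex set $Y$, and functions $0\le g\le h\le3\tau$ on $Y$. It satisfies three invariants:

1. Either $h(v)=3\tau$, or $h(v)$ is the value of a recorded path from $v$ with index less than $\min J$.
2. $h(u)\le|uv|+h(v)$ for every arc $uv$ of $F[Y]$.
3. Every path from $v$ in $F[Y]$ with index in $J$ has value at least $g(v)$.

The first call is $([1,q],V(F),0,3\tau)$.

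A call sets $Y'=\{v\in Y:h(v)-g(v)>\theta\}$ and splits $J$ into halves $J_1<J_2$, with $J_1=J$ if $|J|=1$. For each $v\in Y'$ it records a path of least value from $v$ in $F[Y']$ with index in $J_1$, if one exists. This takes one shortest-path computation and one concatenation per vertex.

Let $\varphi(v)$ be the minimum of this least value and $h(v)$. If $|J|>1$, recurse on $(J_1,Y',\varphi,h)$ and $(J_2,Y',g,\varphi)$. We have $g\le\varphi\le h$, and $\varphi$ is the minimum of two functions that satisfy invariant 2 on $F[Y']$. So the invariants are preserved.

*Time.* At any one depth, the open intervals $(g(v),h(v))$ of a vertex $v$ in different calls are disjoint. Thus $v$ belongs to $Y'$ in at most $6/\eta$ calls per depth. There are $O(\Lambda)$ depths, and each vertex or arc of a call costs $O(\Lambda)$.

*Correctness.* Let $P$ be a shortest path from $v$ to $z_j$, with $|P|\le\tau$. Follow the calls with $j\in J$. If $P$ lies in $F[Y']$ in all of them, the last call records a path from $v$ with index $j$ and value at most $\mathrm{val}(P)$.

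Otherwise, consider the first call that drops a vertex $u$ of $P$. In that call $P$ lies in $F[Y]$, so
$$h(v)\le|P[v,u]|+h(u)\le|P[v,u]|+g(u)+\theta\le\mathrm{val}(P)+\theta<3\tau.$$
By invariant 1, some recorded path from $v$ has index less than $j$ and value at most $\mathrm{val}(P)+\theta$.

Finally, divide $[0,3\tau]$ into buckets of width $\theta$. For each vertex and bucket, keep one recorded path of smallest index among those whose value lies in the bucket. This loses at most another $\theta$. Subtracting $|Q[z_j,z_q]|$ from the values gives the claim. ∎

### 3.3 A separator made of four paths

In this subsection, $F$ is a routed graph whose vertices lie in columns at most $c$, and $X$ is its set of vertices in column $c$. A path of $F$ is *short* if it ends in $X$ and has length at most $\tau$. Two disjoint subsets of $X$ *cross* if there are $x<y<x'<y'$ with $x,x'$ in one set and $y,y'$ in the other.

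**Lemma 10.** Suppose $|X|\ge3$. In time $O(|F|\Lambda^2)$ one can find at most four short paths, called *hubs*, and at most four disjoint sets $V_i\subseteq V(F)$ such that:

- (a) the sets $V_i\cap X$ partition $X$, do not cross, and each has size at most $\frac45|X|$;
- (b) every short path either has an arc that switches a hub or lies in one $F[V_i]$.

*Proof.* Call a short path *free* if none of its arcs switches a hub. A *wedge* is a pair of hubs $A,B$ from a common apex $v$ to endpoints $\alpha<\beta$. Note that $\mathrm{col}(v)<c$. Every wedge has two properties.

**(W1)** A free path that starts in a column at most $\mathrm{col}(v)$ ends outside $[\alpha,\beta]$.

By Lemma 8(b), such a path switches neither $A$ nor $B$. Its first common column with both is $\mathrm{col}(v)$, where $A$ and $B$ coincide. So it is strictly below both or strictly above both there, and the same then holds in column $c$.

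**(W2)** If $\mathrm{col}(u)\ge\mathrm{col}(v)$, then all free paths from $u$ end in the same one of the three ranges $\{x<\alpha\}$, $[\alpha,\beta]$ and $\{x>\beta\}$.

This is trivial for $u\in X$. Otherwise, by Lemma 8(b), the endpoint compares with $\alpha$ and $\beta$ as $u$ compares with $A(\mathrm{col}(u))$ and $B(\mathrm{col}(u))$.

*Choice of hubs.* Split $X$ into intervals $X_1<X_2<X_3$, each of size at least $\lfloor|X|/3\rfloor\ge|X|/5$. Say that a vertex *sees* $X_i$ if it has a short path to $X_i$.

- Among the vertices that see both $X_1$ and $X_3$, let $v$ have the **largest** column. Take a wedge from $v$ to some $\alpha\in X_1$ and $\beta\in X_3$, and set $I=X\cap[\alpha,\beta]$. If there is no such vertex, set $I=X$.
- Among the vertices that see both $X_1$ and $X_2$, let $v'$ have the **smallest** column. Take a wedge from $v'$ to some $\alpha'\in X_1$ and $\beta'\in X_2$. Split $I$ into its parts below, within and above $[\alpha',\beta']$. If there is no such vertex, split $I$ into $I\cap X_1$ and $I\setminus X_1$.

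Together with $X\setminus I$, this gives at most four parts. Each part misses one of $X_1,X_2,X_3$. All parts except possibly $X\setminus I$ are intervals, so no two cross.

*Claim: all free paths from a vertex $u$ end in the same part.*

Suppose two of them end in different parts, at $x<x'$. At least one endpoint lies in $I$. If $v$ exists, (W1) gives $\mathrm{col}(u)>\mathrm{col}(v)$. Then both endpoints lie in $I$ by (W2). By the choice of $v$, the vertex $u$ does not see both $X_1$ and $X_3$. Both conclusions also hold if $v$ does not exist.

If $v'$ does not exist, then $x\in X_1$ and $x'\notin X_1$, so $x'\in X_2$. Then $u$ sees $X_1$ and $X_2$, a contradiction.

If $v'$ exists, (W2) forces $\mathrm{col}(u)<\mathrm{col}(v')$. Now (W1) forces $x<\alpha'$ and $x'>\beta'$. Again $x\in X_1$ and $x'\in X_2$, which contradicts the choice of $v'$. This proves the claim.

Let $V_i$ be the set of vertices with a free path to the $i$-th part. By the claim these sets are disjoint, and $V_i\cap X$ is the $i$-th part. Every suffix of a free path is free, which gives (b). The construction uses a constant number of shortest-path computations and at most four switching tests per arc. ∎

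**Lemma 11.** In time $O(|F|\Lambda^3/\eta)$ one can build a tree of depth $O(\Lambda)$ as follows. Each node $\nu$ has a vertex set $V_\nu$, the set $X_\nu=V_\nu\cap X$, and at most four hubs of length at most $\tau$. Each vertex of $V_\nu$ has $O(1/\eta)$ portal routes to and from each hub of $\nu$. Moreover:

- (a) at each depth, the sets $V_\nu$ are disjoint and the sets $X_\nu$ do not cross;
- (b) if $x\in X$ and $\mathrm{dist}_F(a,x)\le\tau$, there are a node $\nu$ with $a,x\in V_\nu$ and a hub $Q$ of $\nu$ with this property: some portal route from $a$ to $Q$, a subroute of $Q$, and some portal route from $Q$ to $x$ concatenate to a route of length at most $\mathrm{dist}_F(a,x)+2\eta\tau$.

*Proof.* Apply Lemma 10 to $F$, and recursively to the nonempty graphs $F[V_i]$. Stop when $|X_\nu|\le2$. At such a leaf, the hubs are the one-vertex routes at the elements of $X_\nu$. Property (a) follows by induction, since subsets of two noncrossing sets do not cross.

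For a hub $Q$ of $\nu$, build a graph $F_Q$ from $F[V_\nu]$. For each arc that switches $Q$, find a common vertex by Lemma 8(a), and add the two pieces into which this vertex cuts the arc. Also add $Q$, cut at all these vertices. Then $|F_Q|=O(|F[V_\nu]|)$. Apply Lemma 9 to $F_Q$ and $Q$ in both directions. The time bound follows from (a).

For (b), follow a shortest path from $a$ to $x$ down the tree. By Lemma 10(b), it lies in $F[V_\nu]$ for some node $\nu$ at which one of its arcs switches a hub, or at which $x$ itself is a hub. In both cases that hub $Q$ has a vertex $z$ with
$$\mathrm{dist}_{F_Q}(a,z)+\mathrm{dist}_{F_Q}(z,x)\le\mathrm{dist}_F(a,x).$$
Apply Lemma 9 on both sides of $z$. ∎

### 3.4 Compression

**Proposition 12.** Let $H$ be a routed graph and $K\subseteq V(H)$ a set of *terminals*. In time $O(|H|\Lambda^6/\eta^2)$ one can compute a routed graph $H'$ that contains $K$, has size $O(|K|\Lambda^4/\eta)$, and satisfies
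$$\mathrm{dist}_{H'}(a,b)\le(1+12\eta)\,\mathrm{dist}_H(a,b)\qquad\text{for all }a,b\in K.$$
The routes of $H'$ are concatenations of subroutes of the routes of $H$.

*Proof.* First fix a column $c$ and a scale $\tau$. We preserve, with additive error $6\eta\tau$, the distances of all terminal pairs with $\mathrm{col}(a)\le c\le\mathrm{col}(b)$ and $\mathrm{dist}_H(a,b)\le\tau$.

*Construction.* Subdivide at column $c$ every arc that passes over it. Let $X$ be the resulting set of vertices in column $c$. Apply Lemma 11 to the part in columns at most $c$, and its mirror image to the part in columns at least $c$. For a node $\nu$ of either tree, let $k_\nu=|K\cap V_\nu|$. Output the portal routes of all terminals in both trees.

Call a left node $\mu$ and a right node $\nu$ *adjacent* if $X_\mu\cap X_\nu\ne\emptyset$. We list the adjacent pairs by scanning $X$. Consider each adjacent pair, each hub $Q$ of $\mu$, and each hub $R$ of $\nu$. If $k_\mu\le k_\nu$, form the routed graph $D$ consisting of:

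- the portal routes from $K\cap V_\mu$ to $Q$;
- the portal routes from $Q$ to $X_\mu\cap X_\nu$, and from $X_\mu\cap X_\nu$ to $R$;
- $Q$ and $R$, cut at the ends of these portal routes.

Apply Lemma 9 to $D$ and $R$ with scale $2\tau$. Output the resulting routes from $K\cap V_\mu$ to $R$. If $k_\mu>k_\nu$, use the mirror construction, which outputs routes from $Q$ to $K\cap V_\nu$.

Each route output so far joins a terminal to an attachment point on a hub. For each hub, also output its subroutes between consecutive attachment points. This at most doubles the number of routes.

*Error.* Let a shortest path from $a$ to $b$ meet column $c$ at $x$. Apply Lemma 11(b) on both sides of $x$. This gives adjacent nodes $\mu,\nu$, hubs $Q,R$, and a route
$$a\to Q\to x\to R\to b$$
of length at most $\mathrm{dist}_H(a,b)+4\eta\tau\le2\tau$.

By symmetry, assume $k_\mu\le k_\nu$. Let $z$ be the end on $R$ of the portal route from $x$. The part of the route from $a$ to $z$ is a path in $D$. By Lemma 9 we can replace this part by an output route from $a$ to $R$ followed by a subroute of $R$, at extra cost at most $2\eta\tau$. The whole route now consists of an output route to $R$, a subroute of $R$, and a portal route of $b$. It lies in the output graph, and its error is at most $6\eta\tau$.

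*Size and time.* Fix one depth in each tree. We claim that the adjacency graph between the nodes at these depths is planar.

Place $X$ in order on the equator of a sphere, and view each hemisphere as a disk. The sets $X_\mu$ do not cross, so their convex hulls in the first disk are disjoint. Inside each hull, draw a star whose leaves are the points of $X_\mu$. Do the same for the sets $X_\nu$ in the second disk. Adjacent stars touch on the equator, and this gives a plane drawing of the adjacency graph.

A simple planar graph has an orientation with all outdegrees at most five. Charging each edge to its tail, as in [8], gives
$$\sum_{\mu,\nu\text{ adjacent}}\min\{k_\mu,k_\nu\}\le5\Big(\sum_\mu k_\mu+\sum_\nu k_\nu\Big)\le10|K|.$$
Also $\sum_{\mu,\nu}|X_\mu\cap X_\nu|\le|X|$.

There are $O(\Lambda^2)$ pairs of depths. Hence the output has size $O(|K|\Lambda^2/\eta)$. The graphs $D$ have total size $O(|H|\Lambda^2/\eta)$, so the time is $O(|H|\Lambda^4/\eta^2)$.

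*All scales.* Take the union of the outputs for $\tau=1,2,4,\dots$, up to the first power of two that is at least $NW$. A finite distance $\delta\ge1$ has a scale with $\delta\le\tau<2\delta$, so its error is at most $12\eta\delta$. Distance zero is preserved at $\tau=1$, because lengths are integers and $6\eta<1$.

*All columns.* Start with the middle column $c$. Then recurse on the subgraphs of $H$ induced by the columns strictly to its left and strictly to its right. A path from $a$ to $b$ stays in one subgraph until the middle column lies in $[\mathrm{col}(a),\mathrm{col}(b)]$, and it is handled at that point. The subgraphs at each depth are disjoint.

The scales and the column recursion each multiply the size and the time by $O(\Lambda)$. ∎

### 3.5 Recursion over time

Build a balanced binary tree of height $L=\lceil\log_2U\rceil$ on the sequence of operations, and set $\eta=\varepsilon/(24(L+1))$. Each node is an interval $I$ of operations.

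Let $K_I$ consist of the query vertices and the endpoints of the updated edges in $I$, so that $|K_I|\le2|I|$. Let $G_I$ be the spanning subgraph of the edges that are not updated in $I$ and have finite weight during $I$.

For each node $I$ at depth $j$, we compute a routed graph $H_I$ of size $O(|I|\Lambda^4/\eta)$. Its routes are paths of $G_I$, and
$$\mathrm{dist}_{H_I}(a,b)\le(1+12\eta)^{j+1}\,\mathrm{dist}_{G_I}(a,b)\qquad\text{for all }a,b\in K_I.$$

At the root, apply Proposition 12 to $G_I$, with one-edge routes and terminal set $K_I$.

Now let $J$ be a child of $I$. The graph $G_J$ consists of $G_I$, with unchanged weights, and at most $|I|$ further edges whose endpoints lie in $K_I$. Add these edges to $H_I$ as one-edge routes. A path in $G_J$ between vertices of $K_J\subseteq K_I$ splits into added edges and paths of $G_I$ between vertices of $K_I$. So the enlarged graph approximates this path within a factor $(1+12\eta)^{j+1}$. Apply Proposition 12 with terminal set $K_J$ to obtain $H_J$.

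At a query leaf, $G_I$ is the current graph. A shortest path in $H_I$ is a real path in that graph, and its approximation factor is at most
$$(1+12\eta)^{L+1}\le e^{\varepsilon/2}\le1+\varepsilon.$$
We return its route and length, or $\infty$ if there is no path.

The root costs $O(N\Lambda^6/\eta^2)$, and each further level costs $O(U\Lambda^{10}/\eta^3)$. This proves Theorem 3. ∎

## 4. Proof of Theorem 2

The reduction to grid reachability follows [2, 4]. We include it for completeness. Let $M=nm$, and let $\delta^*$ be the optimum. We have $\delta^*=0$ exactly when the translation $x_{11}$ has cost zero, so assume $\delta^*>0$.

**Decision.** Given $\delta>0$, consider the closed disks of radius $\delta$ around the points $x_{ij}$. We have $\delta^*\le\delta$ exactly when the disks of some traversal have a common point. A nonempty intersection of disks contains a point on one of their boundary circles, so it suffices to search these circles.

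Fix one circle. Each disk meets it in a closed arc, which may be empty, a single point, or the whole circle. Walk once around the circle, giving $(i,j)$ weight $0$ while we are in its disk and weight $\infty$ otherwise.

Make one source-to-$(n,m)$ query at the start. At each arc endpoint, first activate the arcs that begin there, then query, and then deactivate the arcs that end there. Because the arcs are closed, this finds a feasible point on the circle if there is one.

The walk makes $O(M)$ operations on a graph of size $O(M)$. Theorem 3 with $\varepsilon=1$ processes them in $\tilde O(M)$ time. All circles together take $\tilde O(M^2)$ time.

**Optimization.** We use parametric search [14]. Maintain an interval $(\delta^-,\delta^+]$ that contains $\delta^*$. Initially $\delta^-=0$ and $\delta^+$ is the cost at $x_{11}$.

First run a binary search over the half-distances between points of $T$. This fixes which circles intersect for all $\delta\in(\delta^-,\delta^+)$.

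Then sort the arc endpoints on every circle by angle, for an unspecified $\delta$ in this open interval, using sorting networks of depth $O(\log^2M)$. The outcome of a comparison can change only at $O(1)$ radii: the circumradius of three centres, or a radius at which an endpoint passes angle zero. In each parallel round, a binary search over these $O(M^2)$ radii shrinks the interval until its interior contains none of them.

At the end, the order of the endpoints, including ties, is constant on $(\delta^-,\delta^+)$. Hence the decision answer is also constant there. Since $\delta^*>\delta^-$, that answer is no, and so $\delta^*=\delta^+$. We made $O(\log^3M)$ decisions and spent $\tilde O(M^2)$ additional time. ∎
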